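\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[A short proof of relative cubulation]{A short proof of relative cubulation\\ for relative strict hyperbolization}
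\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F67, 53C23, 20E26}

\begin{abstract}
Lafont and Ruffoni showed that the groups produced by relative strict hyperbolization act cocompactly on $\CAT(0)$ cubical complexes, with stabilizers that are parabolic or virtually special. We give a short proof, for the same complex, based on covering space theory and on folding onto one right-angled hyperbolic polyhedron. The argument also applies to Dehn fillings of these groups. This shortens the proof that they inherit residual finiteness from their peripheral subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A hyperbolization procedure turns a simplicial complex into an aspherical space with the same local structure. The idea is due to Gromov \cite{G87}, and Charney and Davis \cite{CD95} found a \emph{strict} version, whose output is locally $\CAT(-1)$. To keep a subcomplex intact, one cones it off, hyperbolizes, and deletes the cone points \cite{DJW01}. Belegradek \cite{BE07} proved that in the strict case the resulting fundamental group is relatively hyperbolic. Lafont and Ruffoni studied these groups by means of cubical complexes, first in the absolute setting \cite{LR24} and then in the relative one \cite{LR25}. The purpose of this paper is to reprove the main results of \cite{LR25} by a more direct route.

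Let $K$ be a finite connected simplicial complex and let $L$ be a subcomplex, with components $L_1,\dots,L_m$. Write $\mathrm C(K,L)$ for $K$ with a cone attached over each $L_i$. We assume that $\mathrm C(K,L)$ is \emph{homogeneous} of dimension $n$, that is, a union of $n$-simplices. (In \cite{LR25} it is also required to have no boundary, which we will not need.) Let $G$ be the fundamental group of the relative strict hyperbolization $\cR(K,L)$, recalled in \S\ref{sec:hyp}. The groups $P_i=\pi_1(L_i)$ embed in $G$, and $G$ is hyperbolic relative to $\cP=\{P_1,\dots,P_m\}$. The main theorem is the following.

\begin{introtheorem}[\cite{LR25}]\label{thm:A}
There is a $\CAT(0)$ cubical complex $\cC$ with an action of $G$ by cubical isometries such that:
\begin{enumerate}
\item the action is cocompact;
\item every $P_i$ fixes a vertex;
\item a cube stabilizer that is not conjugate to some $P_i$ is hyperbolic, virtually compact special, and full relatively quasiconvex.
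\end{enumerate}
\end{introtheorem}

Our complex $\cC$ is the one in \cite{LR25}: it is dual to a decomposition into cells of a branched cover $Y$ of the hyperbolized complex. The hard step in \cite{LR24,LR25} is to show that $\cC$ is simply connected. There it is done by proving that certain subspaces of $Y$, the mirrors, are convex and separating, constructing projections to the dual mirrors, and shortening edge-loops by induction. We observe instead that a covering space of $\cC$ determines a covering space of $Y$. Since $Y$ is simply connected by construction, so is $\cC$. The remaining assertions come from a folding map $Y\to\hh^n$, which embeds each cell and is equivariant for a homomorphism that kills the peripheral subgroups. In particular, relative quasiconvexity needs no relative Milnor--\v Svarc lemma, and the proof of Theorem~\ref{thm:A} does not use the curvature of $Y$.

\begin{introtheorem}[\cite{LR25}]\label{thm:B}
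The group $G$ has the following properties.
\begin{enumerate}
\item When all the $P_i$ are residually finite, so is $G$, and the $P_i$ are separable in $G$.
\item When all the $P_i$ are hyperbolic and virtually compact special, so is $G$.
\end{enumerate}
\end{introtheorem}

As in \cite{LR25}, this depends on a deep theorem of Groves and Manning about improper actions, quoted below as Theorem~\ref{thm:GM}. In \cite{LR25}, part (1) needs in addition a general separability criterion, proved in an appendix by Groves and Manning from several results on long Dehn fillings. We follow their plan of passing to a hyperbolic filling, but we neither use nor reprove their criterion. Every filling of $G$ is the deck group of another branched cover, so the proof of Theorem~\ref{thm:A} applies to it as it stands.

\subsection*{Earlier work}
No result of \cite{LR24,LR25} is assumed, but we keep three of their ideas: the dual complex itself, the analysis of its links through a Helly property, and the use of folding to identify stabilizers. The dual of a right-angled polyhedron is its Davis chamber, and the Charney--Davis construction is discussed in the language of reflection groups in \cite{DA12}. Our covering argument is an elementary case of the classical comparison between a space and a poset, as in the nerve theorem or \cite{MC66}. The retraction used in Lemma~\ref{lem:inject} comes from \cite[Lemma 2.2]{DJW01}. For the use of coned-off covers to obtain negatively curved fillings, see \cite{MS97,FM10}.

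\subsection*{Outline}
The results we quote are listed in \S\ref{sec:prelim}. Branched covers and the folding map are the subject of \S\ref{sec:hyp}. We prove Theorem~\ref{thm:A} in \S\ref{sec:dual} and Theorem~\ref{thm:B} in \S\ref{sec:rf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cell complexes}\label{sec:flag}
A simplicial complex is \emph{flag} if every finite set of pairwise adjacent vertices spans a simplex. Joins of flag complexes are flag. So are their covering spaces: a set of pairwise adjacent vertices in the cover projects to the vertex set of a simplex, and the lift of this simplex at one of the vertices contains all the others. By Gromov's criterion, a finite-dimensional cubical complex is $\CAT(0)$ if it is simply connected and its vertex links are flag \cite[II.5.20, II.4.1]{BH99}. Local finiteness is not required.

\subsection{Right-angled polyhedra}\label{sec:poly}
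A \emph{right-angled polyhedron} $D\subseteq\hh^k$ is a set with non-empty interior that is the intersection of a locally finite family of closed half-spaces, any two of whose bounding hyperplanes are disjoint or orthogonal. Its tangent cones are orthants $\rr^{k-j}\times[0,\infty)^j$. Its faces of codimension $j$ are the non-empty intersections of $j$ facets, and such a face lies in exactly $j$ facets. Each face is a right-angled polyhedron in its own span. We count $D$ as a face, and write $\mathring\Phi$ for the relative interior of a face $\Phi$.

Let $\Delta(D)$ be the simplicial complex whose simplices are the sets of facets with a common point. Its simplices, including the empty one, correspond to the faces of $D$, with the order reversed.

\begin{lemma}\label{lem:helly}
The complex $\Delta(D)$ is flag.
\end{lemma}
\begin{proof}
Let $F_1,\dots,F_j$ be distinct facets that meet pairwise. Their hyperplanes $H_1,\dots,H_j$ are pairwise orthogonal. By induction there is a point $x\in F_1\cap\dots\cap F_{j-1}$, and we may assume $x\notin F_j$. Let $z$ be the point of $F_j$ closest to $x$, and let $u$ be the direction from $z$ to $x$. The tangent cone of $D$ at $z$ is an orthant containing $u$, so the component of $u$ along $H_j$ points into $F_j$. By the choice of $z$, this component vanishes. Hence $z$ is the orthogonal projection of $x$ to $H_j$. This projection maps $H_i$ into itself for $i<j$, so $z\in H_i\cap D=F_i$ for all $i$.
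\end{proof}

\subsection{Hyperbolic and relatively hyperbolic groups}\label{sec:groups}
A group is \emph{virtually compact special} if a finite-index subgroup is the fundamental group of a compact special cubical complex. Such groups are residually finite \cite{HW08}. A finitely generated subgroup is \emph{undistorted} if its inclusion is a quasi-isometric embedding for the word metrics. In a hyperbolic group this is equivalent to quasiconvexity, and it implies that the subgroup is hyperbolic \cite[III.$\Gamma$.3]{BH99}. A relatively quasiconvex subgroup is \emph{full} if it meets each conjugate of a peripheral subgroup in a subgroup that is finite or has finite index in that conjugate. We use the following facts.
\begin{enumerate}
\item[(F1)] Uniform arithmetic lattices of simple type in $\operatorname{Isom}(\hh^n)$ are virtually compact special \cite{HW12}.
\item[(F2)] A quasiconvex subgroup of a hyperbolic, virtually compact special group is virtually compact special \cite[Theorem H]{H08}, \cite[Corollary 3.9]{HW08}.
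\item[(F3)] In a finitely generated relatively hyperbolic group, undistorted subgroups are relatively quasiconvex \cite[Theorem 1.5]{HR10}.
\item[(F4)] The peripheral subgroups of a finitely generated relatively hyperbolic group are undistorted. If they are all hyperbolic, then so is the group \cite[Lemma 5.4, Corollary 2.41]{OS06}.
\end{enumerate}
The next theorem, like (F4), is needed only for Theorem~\ref{thm:B}.

\begin{theorem}[{\cite[Theorem D]{GM23}}]\label{thm:GM}
If a hyperbolic group acts cocompactly on a $\CAT(0)$ cubical complex, and all cube stabilizers are quasiconvex and virtually compact special, then the group is virtually compact special.
\end{theorem}

\section{Relative strict hyperbolization}\label{sec:hyp}

\subsection{The hyperbolized complex}
We recall the construction from \cite[\S\S5--7]{CD95} and \cite[\S\S2--4]{BE07}.

Gromov's cylinder construction, applied to $\mathrm C(K,L)$ (barycentrically subdivided if necessary), gives a finite connected homogeneous cubical complex $X$ with flag links. It comes with a map $f\colon X\to\square^n$ that sends each cube isomorphically onto a face of the $n$-cube. The cone points become vertices $y_1,\dots,y_m$, and $\lk(y_i,X)$ is a subdivision of $L_i$.

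The \emph{hyperbolizing cell} $Q$ is a compact connected hyperbolic manifold with corners. It is obtained by cutting $\Gamma\backslash\hh^n$ along pairwise orthogonal totally geodesic hypersurfaces, where $\Gamma$ is a torsion-free uniform arithmetic lattice of simple type. Thus the universal cover of $Q$ is a right-angled polyhedron $D\subseteq\hh^n$, and its deck group is a subgroup of $\Gamma$. By a face of $Q$ we always mean a connected one. There is a face-preserving map $g\colon Q\to\square^n$. The preimage of a $k$-face of $\square^n$ is a disjoint union of $k$-faces of $Q$, interiors correspond to interiors, and the preimage of a vertex is one point.

The strict hyperbolization of $X$ is the fiber product
\[
X_\Gamma=\{(x,q)\in X\times Q \mid f(x)=g(q)\}.
\]
A \emph{face} of $X_\Gamma$ is a component of the preimage of a cube $c$ of $X$. It projects homeomorphically onto a face of $Q$, which gives it a hyperbolic metric. There are finitely many faces, and their interiors partition $X_\Gamma$. The resulting length metric on $X_\Gamma$ is locally $\CAT(-1)$. Links are preserved: an interior point of a $k$-face over $c$ has a neighborhood $\rr^k\times\Cone(\lk(c,X))$, in which the larger faces appear as products of $\rr^k$ with cones over simplices.

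We write $y_i$ also for the point of $X_\Gamma$ over $y_i$, and put $X_\Gamma^\circ=X_\Gamma\setminus\{y_1,\dots,y_m\}$. The space $\cR(K,L)$ is the complement of small open balls about the $y_i$. It is a deformation retract of $X_\Gamma^\circ$, so $G=\pi_1(X_\Gamma^\circ)$. The subgroup $P_i$ is the fundamental group of the small sphere about $y_i$. For its injectivity, and for the relative hyperbolicity of $(G,\cP)$, see \cite[(D1), Theorem 1.1]{BE07}.

\subsection{Branched covers and their cells}\label{sec:covers}
Choose normal subgroups $N_i\lhd P_i$, let $N$ be the normal closure of their union in $G$, and put $G_N=G/N$. \emph{For Theorem~\ref{thm:A} only the case $N=1$ is needed.} The general case has the same proof and will be used in \S\ref{sec:rf}.

Let $Y^\circ\to X_\Gamma^\circ$ be the regular cover with deck group $G_N$, and let $Y=Y_N$ be its metric completion. The completion adds one cone point, called a \emph{branch point}, to each component of the preimage of the punctured ball about $y_i$. The group $G_N$ acts on $Y$ with quotient $X_\Gamma$. It acts freely on $Y^\circ$, and the stabilizers of the branch points are the conjugates of the images of the $P_i$. The group $\pi_1(Y^\circ)=N$ is generated by conjugates of the $N_i$, each of which is carried by a punctured ball about a branch point. By van Kampen's theorem, \emph{$Y$ is simply connected}. The space $Y_1$ is the branched universal cover of \cite{DJW01,BE07}, denoted $\widehat{X_\Gamma}$ in \cite{LR25}.

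An \emph{open cell} $\mathring\sigma$ of $Y$ is a component of the preimage of the interior of a face of $X_\Gamma$, and its closure $\sigma$ is a \emph{cell}. Branch points are $0$-cells. We order the cells by inclusion. If $\sigma$ is a $k$-cell over the cube $c$, then each point of $\mathring\sigma$ has a neighborhood
\begin{equation}\label{eq:local}
\rr^k\times\Cone(\Lambda_\sigma).
\end{equation}
Here $\Lambda_\sigma=\lk(c,X)$, unless $\sigma$ is a branch point, in which case $\Lambda_\sigma$ is a regular cover of $\lk(c,X)$ with deck group $\Stab(\sigma)$. In both cases $\Lambda_\sigma$ is flag, by \S\ref{sec:flag}.

Since $Y$ is simply connected, the composition $Y\to X_\Gamma\to Q$ lifts to a \emph{folding map}
\[
\rho\colon Y\to D\subseteq\hh^n .
\]
For $h\in G_N$ the map $\rho\circ h$ is another lift, so $\rho\circ h=\theta(h)\circ\rho$ for a unique deck transformation $\theta(h)$ of $D$. This defines a homomorphism $\theta\colon G_N\to\Gamma$. As $\Gamma$ acts freely on $\hh^n$, \emph{$\theta$ kills the stabilizer of every branch point}.

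\begin{lemma}\label{lem:cells}
Let $\sigma$ be a cell of $Y$.
\begin{enumerate}
\item The map $\rho$ sends $\sigma$ homeomorphically onto a face of $D$. The cells contained in $\sigma$ correspond to the faces of $\rho(\sigma)$.
\item The poset of cells properly containing $\sigma$ is the poset of non-empty simplices of $\Lambda_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume $\dim\sigma\ge1$. Let $E$ be the face of $X_\Gamma$ below $\sigma$, which we identify with its image in $Q$. Pick $x\in\mathring\sigma$, and let $\Phi$ be the face of $D$ with $\rho(x)\in\mathring\Phi$, so that $\Phi$ covers $E$. Remove from $\Phi$ the vertices that the map $\Phi\to E\subseteq X_\Gamma$ sends to points $y_i$. What remains is convex, so its map to $X_\Gamma^\circ$ has a lift $s$ to $Y^\circ$ with $s(\rho(x))=x$. Each removed vertex has connected punctured neighborhoods, so $s$ extends continuously to $s\colon\Phi\to Y$.

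By uniqueness of lifts from $Q$ to $D$, the composition $\rho\circ s$ is the identity of $\Phi$. Hence $s$ is an embedding with closed image. For each face $\Psi$ of $\Phi$, the map $s$ sends $\mathring\Psi$ into an open cell. It sends $\mathring\Psi$ onto that open cell, since both are connected covers of the interior of the same face of $X_\Gamma$. So $s(\Psi)$ is a cell, and $s(\Phi)=\sigma$. This proves (1).

By (1), every cell is a union of open cells. So the cells containing $\sigma$ are those whose interiors meet the neighborhood \eqref{eq:local}. Each of them is an embedded convex polyhedron, and therefore accounts for exactly one simplex of $\Lambda_\sigma$ (the empty one for $\sigma$ itself). This proves (2).
\end{proof}

\subsection{The action of \texorpdfstring{$G_N$ on $Y$}{the deck group}}

\begin{lemma}\label{lem:stab}
Let $\sigma$ be a cell other than a branch point, and let $H$ be its stabilizer in $G_N$.
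\begin{enumerate}
\item $H$ meets the stabilizer of each branch point trivially.
\item $H$ is hyperbolic, virtually compact special, and undistorted in $G_N$.
\item $H$ stabilizes every cell that contains $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $h\in H$ and $\theta(h)=1$. For $x\in\mathring\sigma$ we have $\rho(hx)=\rho(x)$, so $hx=x$ by Lemma~\ref{lem:cells}(1). Since $x\in Y^\circ$, this gives $h=1$. Thus $\theta$ is injective on $H$. It kills the stabilizers of branch points, and (1) follows.

Let $E$ be the face of $X_\Gamma$ below $\sigma$. Then $H$ is the deck group of the regular cover $\mathring\sigma\to\mathring E$, so $\theta(H)$ is the deck group of $\rho(\sigma)\to E$. Hence $\theta(H)$ acts cocompactly on the convex set $\rho(\sigma)\subseteq\hh^n$, and it is quasiconvex in $\Gamma$. By (F1) and (F2), $H$ is hyperbolic and virtually compact special. Since $\theta(H)$ is undistorted in $\Gamma$ and $\theta$ is Lipschitz, there are constants $A,B$ such that word lengths satisfy
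\[
|h|_H\le A\,|\theta(h)|_\Gamma\le AB\,|h|_{G_N}\qquad\text{for all }h\in H.
\]
This proves (2).

Let $c$ be the cube below $\sigma$, so that $\Lambda_\sigma=\lk(c,X)$. By Lemma~\ref{lem:cells}(2), distinct cells containing $\sigma$ lie over distinct cubes of $X$. The map $Y\to X$ is $G_N$-invariant, and (3) follows.
\end{proof}

\section{The dual cubical complex}\label{sec:dual}

For cells $\sigma\le\tau$, let $[\sigma,\tau]$ be the set of cells between them. By Lemma~\ref{lem:cells}(1) and \S\ref{sec:poly}, these correspond to the subsets of the set of $d=\dim\tau-\dim\sigma$ facets of $\tau$ that contain $\sigma$. So $[\sigma,\tau]$ is the vertex set of a $d$-cube, whose faces are the subintervals. Let $\cC=\cC(Y)$ be the cubical complex with one vertex for each cell and one cube for each interval. It has dimension $n$, and $G_N$ acts on it by cubical isometries.

\subsection{\texorpdfstring{$\cC$}{The dual complex} is non-positively curved}

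\begin{lemma}\label{lem:npc}
Every vertex link of $\cC$ is a flag simplicial complex.
\end{lemma}
\begin{proof}
A cube containing the vertex $\sigma$ is given by two independent choices: a cell $\alpha\le\sigma$ and a cell $\beta\ge\sigma$. By Lemma~\ref{lem:cells}, these amount to a simplex of $\Delta(\rho(\sigma))$ and a simplex of $\Lambda_\sigma$, either of which may be empty. So the link of $\sigma$ is the join $\Delta(\rho(\sigma))*\Lambda_\sigma$. The first factor is flag by Lemma~\ref{lem:helly}, and the second by \S\ref{sec:covers}.
\end{proof}

\subsection{\texorpdfstring{$\cC$}{The dual complex} is simply connected}

\begin{lemma}\label{lem:sc}
The complex $\cC$ is connected and simply connected.
\end{lemma}
\begin{proof}
For $y\in Y$, let $\sigma(y)$ be the cell whose interior contains $y$. For each cell $\sigma$, the set $U_\sigma=\{y\mid\sigma(y)\ge\sigma\}$ is open, by Lemma~\ref{lem:cells}(2) and \eqref{eq:local}. So the points $y$ for which the vertex $\sigma(y)$ lies in a given component of $\cC$ form an open set. Since $Y$ is connected, so is $\cC$.

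Let $\pi\colon\widetilde\cC\to\cC$ be the universal cover, and let $A_\sigma$ be its fiber over the vertex $\sigma$. For $\sigma\le\tau$, the lifts of the cube $[\sigma,\tau]$ give a bijection $t_{\tau\sigma}\colon A_\sigma\to A_\tau$. If $\sigma\le\tau\le\omega$, then
\begin{equation}\label{eq:cocycle}
t_{\omega\tau}\circ t_{\tau\sigma}=t_{\omega\sigma},
\end{equation}
because the three intervals lie in the cube $[\sigma,\omega]$. Consider the set
\[
Y'=\{(y,a)\mid y\in Y,\ a\in A_{\sigma(y)}\}
\]
with its projection to $Y$. Each $a\in A_\sigma$ defines a section $y\mapsto(y,t_{\sigma(y)\sigma}(a))$ over $U_\sigma$, and these sections partition the preimage of $U_\sigma$. If sections over $U_\sigma$ and $U_{\sigma'}$ agree at a point $y$, then by \eqref{eq:cocycle} they agree on the open set $U_{\sigma(y)}$. They are therefore the sheets of a covering space $Y'\to Y$.

Since $Y$ is simply connected, this covering has a continuous section $y\mapsto(y,a(y))$. Each open cell $\mathring\sigma$ is connected, so $a(y)$ has a constant value $a_\sigma$ on it. If $\sigma\le\tau$, then $\mathring\sigma$ lies in the closure of $\mathring\tau$, so continuity gives $t_{\tau\sigma}(a_\sigma)=a_\tau$. Hence the vertices $a_\sigma$ span a section of $\pi$, and $\cC$ is simply connected.
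\end{proof}

By Gromov's criterion, $\cC$ is $\CAT(0)$.

\begin{remark}\label{rem:same}
For $N=1$, the complex in \cite[\S4]{LR25} has the same $1$-skeleton as $\cC$, and is defined by filling in all cubical subgraphs. Every $\CAT(0)$ cubical complex is recovered from its $1$-skeleton in this way \cite{CH00}, so the two complexes are the same.
\end{remark}

\subsection{The action of \texorpdfstring{$G_N$ on $\cC$}{the deck group on the dual complex}}

\begin{proposition}\label{prop:action}
The group $G_N$ acts cocompactly on the $\CAT(0)$ cubical complex $\cC(Y_N)$. A cube stabilizer is either the stabilizer of a branch point, or a hyperbolic, virtually compact special, undistorted subgroup that meets the stabilizer of every branch point trivially.
\end{proposition}
\begin{proof}
There are finitely many orbits of cells, one for each face of $X_\Gamma$. For each cell $\sigma$, the group $\Stab(\sigma)$ has finitely many orbits of cells $\tau\ge\sigma$. Indeed, either $\Lambda_\sigma$ is finite, or it is a regular cover of a finite complex with deck group $\Stab(\sigma)$. So there are finitely many orbits of cubes.

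The action preserves the order on cells, so the stabilizer of $[\sigma,\tau]$ is $\Stab(\sigma)\cap\Stab(\tau)$. If $\sigma$ is not a branch point, this group is $\Stab(\sigma)$ by Lemma~\ref{lem:stab}(3), and parts (1) and (2) of that lemma apply. If $\sigma$ is a branch point, then either $\tau=\sigma$, or the group is trivial by Lemma~\ref{lem:stab}(1) applied to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:action} with $N=1$. The stabilizers of the branch points are the conjugates of the $P_i$, and each fixes the corresponding vertex of $\cC$. Any other cube stabilizer is hyperbolic, virtually compact special, and undistorted. It is relatively quasiconvex by (F3), and it is full because it meets every conjugate of every $P_i$ trivially.
\end{proof}

\section{Residual finiteness and specialness}\label{sec:rf}

We now let $N$ vary. Note that $Y_N=N\backslash Y_1$. For each $i$, fix a branch point $\hat y_i\in Y_1$ whose stabilizer is $P_i$.

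Every $Y_N$ is $\CAT(-1)$, by the standard argument of \cite[(D3)]{BE07}. Namely, $Y_N$ is complete and simply connected, and it is locally isometric to $X_\Gamma$ away from the branch points. Near a branch point $z$ it is the hyperbolic cone over $\Lambda_z$ with its all-right spherical metric, which is $\CAT(1)$ because $\Lambda_z$ is flag. See \cite[II.5.18, II.3.14, II.4.1]{BH99}.

\begin{lemma}\label{lem:inject}
For any choice of subgroups $N_j\lhd P_j$, we have $N\cap P_i=N_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $G_0$ be the normal closure of $P_1\cup\dots\cup P_m$. Put $W=Y_{G_0}$, and let $W^\circ$ be the complement of its branch points, so that $\pi_1(W^\circ)=G_0\supseteq N$. Let $w\in W$ be the image of $\hat y_i$. A small sphere $S$ about $w$ has fundamental group $P_i$. As $W$ is $\CAT(-1)$, moving along geodesics from $w$ retracts $W\setminus\{w\}$ onto $S$. Restricting to $W^\circ$, we obtain a retraction $r\colon G_0\to P_i$.

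The group $N$ is generated by the subgroups $\gamma N_j\gamma^{-1}$ with $\gamma\in G$. Such a subgroup is carried by a small sphere about the image $w'\in W$ of $\gamma\hat y_j$. If $w'\ne w$, this sphere is null-homotopic in $W\setminus\{w\}$, so $r$ kills the subgroup. If $w'=w$, then $j=i$ and $\gamma\in G_0P_i=G_0$, so its image is $r(\gamma)N_ir(\gamma)^{-1}=N_i$. Therefore $N\cap P_i=r(N\cap P_i)\subseteq r(N)=N_i$. The reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:separate}
Suppose the $P_i$ are residually finite, and let $a,b$ be distinct points of $Y_1$. Then there are finite-index subgroups $N_i\lhd P_i$ such that $a$ and $b$ have distinct images in $Y_N$.
\end{lemma}
\begin{proof}
Distinct branch points are uniformly far apart, so the interior of the geodesic from $a$ to $b$ contains finitely many of them. Let $z=\gamma\hat y_i$ be one of these, and let $u,v\in\Lambda_z$ be the directions towards $a$ and $b$. A concatenation of two segments at $z$ is locally geodesic exactly when their directions are at distance at least $\pi$ in the link. So $d(u,v)\ge\pi$. The deck group $\gamma P_i\gamma^{-1}$ acts properly on $\Lambda_z$, which covers a finite complex. Hence
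\[
B_z=\{h\in\gamma P_i\gamma^{-1}\mid d(u,hv)<\pi\}
\]
is finite and does not contain $1$. By residual finiteness, we can choose finite-index subgroups $N_i\lhd P_i$ so that $\gamma N_i\gamma^{-1}$ misses $B_z$ for each of the finitely many $z$.

By Lemma~\ref{lem:inject}, the link of the image of $z$ in $Y_N$ is the quotient of $\Lambda_z$ by $\gamma N_i\gamma^{-1}$. There the images of $u$ and $v$ are still at distance at least $\pi$. Away from the branch points, $Y_1\to Y_N$ is a local isometry. So the geodesic from $a$ to $b$ projects to a local geodesic of positive length. Since $Y_N$ is $\CAT(-1)$, its endpoints are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Suppose that each $N_i$ has finite index in $P_i$. Then the branch points of $Y_N$ have finite links and finite stabilizers, so $G_N$ acts properly and cocompactly on the proper $\CAT(-1)$ space $Y_N$. Thus $G_N$ is hyperbolic. By Proposition~\ref{prop:action}, its cube stabilizers in $\cC(Y_N)$ are quasiconvex and virtually compact special. By Theorem~\ref{thm:GM}, $G_N$ is virtually compact special, and hence residually finite.

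Given $\gamma\in G\setminus\{1\}$, apply Lemma~\ref{lem:separate} to $a$ and $\gamma a$, where $a$ is not a branch point. Then $\gamma$ survives in $G_N$, and so it survives in a finite quotient. Given $\gamma\in G\setminus P_i$, apply the lemma to $\hat y_i$ and $\gamma\hat y_i$. Then the image of $\gamma$ in $G_N$ lies outside the image of $P_i$. The latter is finite, so the two are still separated in some finite quotient of $G_N$.

(2) By (F4), $G$ is hyperbolic and the $P_i$ are quasiconvex. By Proposition~\ref{prop:action} and the hypothesis on the $P_i$, all cube stabilizers in $\cC(Y_1)$ are quasiconvex and virtually compact special. Theorem~\ref{thm:GM} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE07} I. Belegradek, \emph{Aspherical manifolds with relatively hyperbolic fundamental groups}, Geom. Dedicata 129 (2007), 119--144.

\bibitem{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

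\bibitem{CD95} R. Charney and M. W. Davis, \emph{Strict hyperbolization}, Topology 34 (1995), 329--350.

\bibitem{CH00} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem{DA12} M. W. Davis, \emph{Right-angularity, flag complexes, asphericity}, Geom. Dedicata 159 (2012), 239--262; with corrigenda at arXiv:1102.4670.

\bibitem{DJW01} M. W. Davis, T. Januszkiewicz and S. Weinberger, \emph{Relative hyperbolization and aspherical bordisms: an addendum to ``Hyperbolization of polyhedra''}, J. Differential Geom. 58 (2001), 535--541.

\bibitem{FM10} K. Fujiwara and J. F. Manning, \emph{CAT(0) and CAT($-1$) fillings of hyperbolic manifolds}, J. Differential Geom. 85 (2010), 229--269.

\bibitem{G87} M. Gromov, \emph{Hyperbolic groups}, in Essays in group theory, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 75--263.

\bibitem{GM23} D. Groves and J. F. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023), 3387--3460.

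\bibitem{H08} F. Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata 135 (2008), 167--209.

\bibitem{HW08} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{HW12} F. Haglund and D. T. Wise, \emph{A combination theorem for special cube complexes}, Ann. of Math. 176 (2012), 1427--1482.

\bibitem{HR10} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem{LR24} J.-F. Lafont and L. Ruffoni, \emph{Special cubulation of strict hyperbolization}, Invent. Math. 236 (2024), 925--997.

\bibitem{LR25} J.-F. Lafont and L. Ruffoni, \emph{Relative cubulation of relative strict hyperbolization}, with an appendix by D. Groves and J. Manning, J. Lond. Math. Soc. (2025), doi:10.1112/jlms.70093; arXiv:2304.14946.

\bibitem{MC66} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

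\bibitem{MS97} L. Mosher and M. Sageev, \emph{Nonmanifold hyperbolic groups of high cohomological dimension}, preprint, 1997.

\bibitem{OS06} D. V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no. 843.

\end{thebibliography}
\end{document}
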